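# NONLINEAR OBSERVERS WITHOUT A MAXIMUM ALLOWABLE SAMPLING PERIOD

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sampled-data nonlinear observers are usually guaranteed to converge only under fast sampling. We show that an arbitrarily small random jitter of the sampling instants removes this restriction. For bounded sampling intervals of any length, a finite-memory observer recovers every rate below that of a given robust exponential continuous-time design, with linear noise gain in any prescribed moment. For independent, identically distributed intervals with a density, the optimal rate is computed exactly. This yields the critical Poisson sampling rate and the critical packet loss probability. The results cover triangular globally Lipschitz systems with inputs and all autonomous real analytic systems on compact invariant sets.

## 1. Introduction

Much of the theory of sampled-data observers concerns one number, the maximum allowable sampling period. Karafyllis and Kravaris [1] showed that a robust continuous-time observer can be driven by an inter-sample output predictor when the sampling intervals obey a small-gain bound. Other predictors and hybrid designs [2,3,4] improved the bound or enlarged the class of plants. Designs based on approximate discretization [5] also require fast sampling. Except for specially structured plants, this approach has two limitations:

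(i) the certified sampling period shrinks as the nonlinearity and the observer gain grow;

(ii) no result that covers all schedules with intervals at most $r$ can allow arbitrary $r$, because periodic sampling can hide an oscillation (see [2, Section 3], and [6] for singular schedules of nonlinear systems).

For linear systems, randomness is a known remedy for aliasing [7]. Sinopoli et al. [8] found a critical loss probability for Kalman filtering. Park and Sahai [9] proved that, with randomly dithered sampling, it depends only on the most unstable eigenvalue. Their theorem is the closest predecessor of ours. For nonlinear systems, necessary conditions for estimation over erasure channels appear in [10]. Distinguishability from generic samples was proved in [11,12], and preservation of observability under fast sampling in [13]. These works do not give a robust nonlinear observer under slow sampling.

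We consider the system

$$\dot x=f(x,u)+w,\qquad y_i=h(x(\tau_i))+v_i,\quad i=1,2,\ldots \tag{1.1}$$

with state $x\in X\subseteq\Re^n$, known input $u$, and unknown perturbations $w,v_i$. The instants $0=\tau_0<\tau_1<\cdots$ are random, and each becomes known when it occurs. We ask how much of the performance of a continuous-time observer can be retained when the samples are far apart.

Our observer has three parameters: an integer $N$ and constants $R,K>0$. Let $\phi(t;t_0,\xi)$ be the solution of $\dot x=f(x,u)$ with $x(t_0)=\xi$, and set $t_k=\tau_{kN}$. Starting from $\hat x(0)=\hat x_0\in X$, define

$$\hat x(t)=\phi(t;t_k,\hat x(t_k)),\quad t\in[t_k,t_{k+1}),\qquad \hat x(t_{k+1})=\phi(t_{k+1};t_k,\xi_k). \tag{1.2}$$

If $t_{k+1}-t_k>RN$, then $\xi_k=\hat x(t_k)$. Otherwise $\xi_k$ is a minimizer over $X$, chosen by a fixed measurable rule, of

$$J_k(\xi)=\max\Big\{|\xi-\hat x(t_k)|,\ K\max_{kN<i\le(k+1)N}|h(\phi(\tau_i;t_k,\xi))-y_i|\Big\}. \tag{1.3}$$

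The observer stores at most $N$ samples, and the input over at most $RN$ time units. For plants without inputs it is a finite-dimensional hybrid system.

Our main result is that, for independent, identically distributed sampling intervals with a density, the optimal exponential rate in the $q$-th moment is

$$\min\{\mu^*,\ \nu/q-\chi\}$$

whenever this number is positive. Here $\mu^*$ is the detectability rate under continuous measurement, $\nu$ is the tail exponent of one interval, and $\chi$ is the exponent at which solutions separate. Bounded intervals have $\nu=+\infty$, so their length places no restriction on the rate.

Scheme (1.2), (1.3) is a moving horizon estimator of familiar type (see [14]). Its usual analysis assumes detectability of the sampled system, whereas we assume only continuous-time properties. Our proof combines a covering argument, in the spirit of [15], with a bound on the time during which two outputs can nearly coincide.

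Section 2 contains the hypotheses and definitions. The theorems are stated and proved in Section 3. Section 4 verifies the hypotheses for three classes of systems.

**Notations**

* $|x|$ is the Euclidean norm of $x$, and $\Re^+=[0,+\infty)$.
* $\operatorname{meas}B$ is the Lebesgue measure of $B\subseteq\Re$.
* $\mathbb P$, $\mathbb E$ and $1_B$ denote probability, expectation and the indicator of an event.
* $s_i=\tau_i-\tau_{i-1}$ is the $i$-th sampling interval.
* Inputs are measurable, locally bounded functions with values in a fixed subset $U$ of a Euclidean space.

## 2. Basic Notions

The first hypothesis concerns regularity.

**(H1)** The set $X$ is closed and has at least two points. The map $f$ is continuous, and $f(\cdot,u)$ and $h$ are Lipschitz on $X$ with a constant $L\ge1$ independent of $u\in U$. For every input and every initial state in $X$, the equation $\dot x=f(x,u)$ has a solution that remains in $X$ for all $t\ge0$.

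A *pair* consists of two such solutions $x,\tilde x$ with the same input. For a pair we write

$$d(t)=x(t)-\tilde x(t),\qquad e(t)=h(x(t))-h(\tilde x(t)).$$

Let $G(t)$ be the supremum of $|d(t)|/|d(0)|$ over all pairs with $d(0)\ne0$. Then $e^{-Lt}\le G(t)\le e^{Lt}$ and $G(t+s)\le G(t)G(s)$. By subadditivity, the *growth exponent*

$$\chi=\lim_{t\to+\infty}\frac{\ln G(t)}{t}=\inf_{t>0}\frac{\ln G(t)}{t} \tag{2.1}$$

exists and is finite.

**Definition 2.1:** *System (1.1) is **detectable with rate** $\mu>0$ if there is $M\ge1$ such that every pair satisfies*

$$|d(t)|\le M\Big(e^{-\mu t}|d(0)|+\max_{0\le s\le t}|e(s)|\Big),\quad \forall t\ge0. \tag{2.2}$$

*The supremum of these rates is denoted by $\mu^*\in[0,+\infty]$, with $\mu^*=0$ if there is none.*

**Remark 2.2:** Suppose that a continuous-time observer, of any structure, satisfies

$$|\hat x(t)-x(t)|\le M\Big(e^{-\mu t}|\hat x(0)-x(0)|+\sup_{0\le s\le t}|v(s)|\Big)$$

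when fed with $h(x)+v$. Then (2.2) holds, by an argument of Sontag and Wang [16]. Start the observer at $\tilde x(0)$ and feed it with $h(\tilde x)$. It returns $\tilde x(t)$, while the same signal is a measurement of $x$ with error $-e$. Hence $\mu^*$ is at least the rate of every such design.

The second hypothesis says that two outputs which differ cannot nearly coincide on a substantial set of times. It contains no smallness requirement on the plant or the schedule.

**(H2)** There exist a continuous function $V:X\times X\to\Re^+$ vanishing on the diagonal, a constant $c\ge0$, and a non-decreasing function $\omega:(0,+\infty)\to\Re^+$ with $\omega(0^+)=0$, such that the following holds. For every pair, the function $V_t=V(x(t),\tilde x(t))$ satisfies

$$|e(t)|\le V_t,\qquad e^{-ct}V_0\le V_t\le e^{ct}V_0,\quad\forall t\ge0, \tag{2.3}$$

and, if $V_0>0$,

$$\operatorname{meas}\{t\in[0,1]:|e(t)|\le\varepsilon V_0\}\le\omega(\varepsilon),\quad\forall\varepsilon>0. \tag{2.4}$$

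Next we describe the schedules. Let $(\mathcal F_i)_{i\ge0}$ be a filtration for which $\tau_i$ is $\mathcal F_i$-measurable.

**Definition 2.3:** *Let $\nu_0>0$, $\Gamma\ge1$, and let $\psi:\Re^+\to\Re^+$ be non-decreasing with $\psi(0^+)=0$. A schedule belongs to the **class** $S(\nu_0,\Gamma,\psi)$ if its conditional laws satisfy*

$$\mathbb E[e^{\nu_0s_{i+1}}\mid\mathcal F_i]\le\Gamma,\qquad \mathbb P(s_{i+1}\in B\mid\mathcal F_i)\le\psi(\operatorname{meas}B) \tag{2.5}$$

*for all $i\ge0$ and all bounded Borel sets $B$.*

Inputs and perturbations are *admissible with bound* $\delta\ge0$ if:

(i) $|w(t)|\le\delta$, $|v_i|\le\delta$, and the solution of (1.1) remains in $X$;

(ii) $x(\tau_i)$ and $v_i$ are $\mathcal F_i$-measurable;

(iii) on $[\tau_i,\tau_{i+1})$ the input is the restriction of an $\mathcal F_i$-measurable input defined on $[\tau_i,+\infty)$.

Thus the perturbations may be adversarial and the input may be generated by feedback, but neither can anticipate future sampling instants.

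**Definition 2.4:** *An estimator is any measurable rule that computes $\hat x(t)$ from $\hat x_0$, the input, and the data $(\tau_i,y_i)$ with $i\ge1$, $\tau_i\le t$. It is a **robust sampled-data observer of order** $q>0$ **and rate** $\sigma>0$ if there is $C>0$ such that*

$$\big(\mathbb E|\hat x(t)-x(t)|^q\big)^{1/q}\le C\big(e^{-\sigma t}|\hat x_0-x_0|+\delta\big),\quad\forall t\ge0, \tag{2.6}$$

*for all $x_0,\hat x_0\in X$, all $\delta\ge0$, and all inputs and perturbations admissible with bound $\delta$.*

## 3. Main Results

The first theorem gives a single observer for a whole class of schedules.

**Theorem 3.1:** *Assume (H1), (H2) and detectability with rate $\mu$. Fix a class $S(\nu_0,\Gamma,\psi)$ and numbers $q>0$, $\sigma\in(0,\mu)$ with*

$$q(\chi+\sigma)<\nu_0. \tag{3.1}$$

*Then there exist $N,R,K,C$ such that the observer (1.2), (1.3) satisfies (2.6) for every schedule in the class. Moreover, when $\delta=0$,*

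$$\mathbb E\sup_{t\ge0}\big(e^{\sigma t}|\hat x(t)-x(t)|\big)^q\le C^q|\hat x_0-x_0|^q. \tag{3.2}$$

The second theorem shows that no estimator achieves a better rate.

**Theorem 3.2:** *Assume (H1), (H2). Let each $s_{i+1}$ be independent of $\mathcal F_i$, with a common absolutely continuous law, and let*

$$\nu=\sup\{\beta\ge0:\mathbb E\,e^{\beta s_1}<+\infty\}\in[0,+\infty].$$

*A robust sampled-data observer of order $q$ exists if and only if $\mu^*>0$ and $\nu>q\chi$. In that case the supremum of the achievable rates is*

$$\sigma^*=\min\{\mu^*,\ \nu/q-\chi\}. \tag{3.3}$$

**Remark 3.3:** Suppose that $\mu^*>0$. The theorems have the following consequences.

(a) *No maximum allowable sampling period.* Let an adversary choose each nominal interval in $(0,r]$, knowing the entire past. Add an independent jitter, uniform on $[0,j]$. Such schedules belong to $S(\nu_0,e^{\nu_0(r+j)},\psi)$ with $\psi(s)=s/j$, for every $\nu_0$. Hence every order $q$ and every rate $\sigma<\mu^*$ are achievable, however large $r$ and however small $j>0$ may be.

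(b) *Poisson sampling.* For intensity $\lambda$ we have $\nu=\lambda$. An observer of order $q$ exists exactly when $\lambda>q\chi$. For every $\lambda>0$ and $\sigma<\mu^*$, estimate (3.2) with small $q$ gives almost sure convergence at rate $\sigma$ in the absence of perturbations.

(c) *Packet loss.* Let transmissions be separated by independent bounded intervals with a common density and moment generating function $g$. Let each be lost independently with probability $\ell\in(0,1)$. The intervals between received samples have moment generating function $(1-\ell)g(\beta)/(1-\ell g(\beta))$, which is finite exactly when $\ell g(\beta)<1$. An observer of order $q$ therefore exists if and only if $\ell\,g(q\chi)<1$.

**Proof of Theorem 3.1:** We write $\mathcal G_k=\mathcal F_{kN}$, $T_k=t_{k+1}-t_k$ and $\rho_k=|\hat x(t_k)-x(t_k)|$. The minimum in (1.3) is attained, since $X$ is closed and $J_k$ is continuous and coercive.

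*Step 1: Preliminary estimates.* By (3.1) we can choose $b>\chi$ such that

$$a:=b+\sigma>0,\qquad qa<\nu_0.$$

Enlarge the constant $M$ in (2.2) so that $G(t)\le Me^{bt}$ for all $t\ge0$. For $t\ge t'\ge0$, the perturbed solution satisfies

$$|x(t)-\phi(t;t',x(t'))|\le M\delta\int_0^{t-t'}e^{bs}ds\le\frac{M\delta}{\sigma}e^{a(t-t')}. \tag{3.4}$$

To see the first inequality, divide $[t',t]$ into steps of length $\Delta$. By Gronwall's lemma, the disturbance displaces the solution by at most $\delta\Delta e^{L\Delta}$ in each step. A displacement at time $s$ is amplified by at most $G(t-s)$. Sum over the steps and let $\Delta\to0$. The second inequality follows from $e^{bs}=e^{as}e^{-\sigma s}$.

Choose $s_0>0$ with $\psi(s_0)\le1/2$. Then $\mathbb P(s_{i+1}>s_0\mid\mathcal F_i)\ge1/2$, so $\tau_i\to+\infty$ almost surely. Successive conditioning gives, for every $\beta>0$,

$$\mathbb E[e^{\nu_0T_k}\mid\mathcal G_k]\le\Gamma^N,\qquad \mathbb E[e^{-\beta T_k}\mid\mathcal G_k]\le\Big(\frac{1+e^{-\beta s_0}}2\Big)^N. \tag{3.5}$$

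*Step 2: One sample.* Consider a pair with $V_0>0$ and an integer $l\ge1$. Apply (2.3) and (2.4) on each unit interval of $[0,l]$. This shows that the set of $t\in[0,l]$ with $|e(t)|\le\varepsilon V_0$ has measure at most $l\,\omega(\varepsilon e^{cl})$.

Now take a pair whose two states at time $\tau_{i-1}$ are $\mathcal F_{i-1}$-measurable, with $V_{\tau_{i-1}}>0$. By admissibility, its continuation up to the next sample is determined by $\mathcal F_{i-1}$. Hence (2.5) yields

$$\mathbb P\big(|e(\tau_i)|\le\varepsilon V_{\tau_{i-1}}\mid\mathcal F_{i-1}\big)\le p(\varepsilon):=\inf_{l\ge1}\Big(\Gamma e^{-\nu_0l}+\psi\big(l\,\omega(\varepsilon e^{cl})\big)\Big). \tag{3.6}$$

Letting first $\varepsilon\to0$ and then $l\to+\infty$ shows that $p(0^+)=0$.

*Step 3: Choice of parameters.* Put $\vartheta=qa/\nu_0\in(0,1)$. Choose $\Lambda>0$, then $R>0$, and then $\varepsilon\in(0,1)$, such that

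$$\Gamma^{\vartheta}e^{-(1-\vartheta)\Lambda}\le e^{-1},\qquad \Gamma e^{-\nu_0R}\le e^{-\Lambda},\qquad p(\varepsilon)e^{n(L+2c+\mu)R}\le e^{-\Lambda}. \tag{3.7}$$

These three numbers do not depend on $N$, which will be fixed in Step 5. Define

$$\eta=M^{-1}e^{-(c+\mu)RN},\qquad K=\frac{3e^{cRN}}{\varepsilon\eta},\qquad D=1+\frac{LM}{\sigma}e^{aRN},\qquad r_k=\max\{\rho_k,KD\delta\}.$$

The quantity $r_k$ is $\mathcal G_k$-measurable. It is used only in the analysis.

Suppose that $T_k\le RN$. By (3.4), the output residuals of $x(t_k)$ in (1.3) are at most $D\delta$. Thus $J_k(\xi_k)\le J_k(x(t_k))\le r_k$. The triangle inequality gives

$$|\xi_k-x(t_k)|\le2r_k,\qquad \big|h(\phi(\tau_i;t_k,\xi_k))-h(\phi(\tau_i;t_k,x(t_k)))\big|\le\frac{2r_k}{K} \tag{3.8}$$

for $kN<i\le(k+1)N$. The first inequality also holds when $T_k>RN$.

*Step 4: One block of samples.* Define the failure event

$$B_k=\{T_k>RN\}\cup\{V(\xi_k,x(t_k))>\eta r_k\}.$$

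We claim that

$$\mathbb P(B_k\mid\mathcal G_k)\le Qe^{-\Lambda N},\qquad Q:=1+(21LM/\varepsilon)^n. \tag{3.9}$$

By (3.5), (3.7) and Markov's inequality, $\mathbb P(T_k>RN\mid\mathcal G_k)\le e^{-\Lambda N}$. If $r_k=0$, then $\xi_k=x(t_k)$ and (3.9) follows. Suppose that $r_k>0$, and consider the relatively open subset of $X$

$$\Omega=\{\xi\in X:|\xi-x(t_k)|<3r_k,\ V(\xi,x(t_k))>\eta r_k\}.$$

Let $\zeta=(LKe^{LRN})^{-1}$. Run through a fixed dense sequence in $X$. Retain each term that lies in $\Omega$ and is more than $\zeta r_k$ away from all terms retained earlier. The retained points are $\mathcal G_k$-measurable. By a comparison of volumes, their number is at most

$$(1+6/\zeta)^n\le(21LM/\varepsilon)^ne^{n(L+2c+\mu)RN}. \tag{3.10}$$

By density, every point of $\Omega$ is within $\zeta r_k$ of a retained point.

Suppose that $B_k$ occurs and $T_k\le RN$. Then $\xi_k\in\Omega$, so some retained point $\xi$ satisfies $|\xi-\xi_k|\le\zeta r_k$. By (H1), the outputs generated from $\xi$ and $\xi_k$ differ by at most $r_k/K$ on $[t_k,t_{k+1}]$. Consider the pair issuing from $\xi$ and $x(t_k)$ at time $t_k$. By (3.8) and (2.3), it satisfies

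$$|e(\tau_i)|\le\frac{3r_k}{K}=\varepsilon e^{-cRN}\eta r_k\le\varepsilon V_{\tau_{i-1}},\qquad kN<i\le(k+1)N.$$

For each retained point, $N$ applications of (3.6) bound the conditional probability that $|e(\tau_i)|\le\varepsilon V_{\tau_{i-1}}$ for all these $i$ by $p(\varepsilon)^N$. A union bound, together with (3.10) and (3.7), proves (3.9).

Hölder's inequality, (3.5), (3.7) and (3.9) now give

$$\mathbb E[e^{qaT_k}1_{B_k}\mid\mathcal G_k]\le\Gamma^{\vartheta N}(Qe^{-\Lambda N})^{1-\vartheta}\le Qe^{-N}. \tag{3.11}$$

*Step 5: Contraction.* Consider the pair issuing from $\xi_k$ and $x(t_k)$ at time $t_k$. Outside $B_k$, estimates (2.2), (2.3) and (3.8) imply

$$|d(t_{k+1})|\le2Me^{-\mu T_k}r_k+Me^{cT_k}\eta r_k\le3Me^{-\mu T_k}r_k.$$

On $B_k$ we still have $|d(t_{k+1})|\le2Me^{bT_k}r_k$. Therefore $|d(t_{k+1})|\le Z_kr_k$, where

$$Z_k=3M\big(e^{-\mu T_k}1_{B_k^c}+e^{bT_k}1_{B_k}\big)\le3Me^{aT_k}.$$

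By (3.5) and (3.11),

$$\mathbb E[(2Z_ke^{\sigma T_k})^q\mid\mathcal G_k]\le(6M)^q\left[\Big(\frac{1+e^{-q(\mu-\sigma)s_0}}2\Big)^N+Qe^{-N}\right].$$

Since $M$ and $Q$ do not depend on $N$, we can fix $N$ so large that

$$\mathbb E[(2Z_ke^{\sigma T_k})^q\mid\mathcal G_k]\le\tfrac12. \tag{3.12}$$

From now on $C$ denotes constants, possibly different in each occurrence, that are independent of $t,k,\delta$, the initial states, the signals and the schedule in the class. Using (3.4) and $r_k\le\rho_k+KD\delta$, we obtain $\rho_{k+1}\le Z_k\rho_k+C\delta e^{aT_k}$. Hence

$$\rho_{k+1}^q\le(2Z_k)^q\rho_k^q+C\delta^qe^{qaT_k}. \tag{3.13}$$

Between updates, (3.4) gives

$$|\hat x(t)-x(t)|\le Me^{b(t-t_k)}\rho_k+C\delta e^{a(t-t_k)},\qquad t\in[t_k,t_{k+1}). \tag{3.14}$$

*Step 6: The error at a fixed time.* Fix $t\ge0$, put $\beta=\min\{q\sigma,\nu_0-qa\}>0$, and define

$$W_k=\mathbb E\big[\rho_k^qe^{-q\sigma(t-t_k)}1_{\{t_k\le t\}}\big],\qquad H_k=\mathbb E\big[e^{-\beta(t-t_k)}1_{\{t_k\le t\}}\big].$$

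The sequence $Y_k=\exp(\beta\min\{t_k-t,s_0\})$ is non-decreasing and bounded by $e^{\beta s_0}$. On $\{t_k\le t\}$, the inequality $Y_{k+1}\ge e^{\beta s_0}Y_k$ has conditional probability at least $1/2$. Thus $\mathbb E[Y_{k+1}-Y_k]\ge\frac12(e^{\beta s_0}-1)H_k$, and summation gives

$$\sum_kH_k\le C.$$

On $\{t_{k+1}\le t\}$ we have $e^{qaT_k}e^{-q\sigma(t-t_{k+1})}\le e^{\nu_0T_k}e^{-\beta(t-t_k)}$. Combining this with (3.5), (3.12) and (3.13), we get $W_{k+1}\le\frac12W_k+C\delta^qH_k$. Consequently,

$$\sum_kW_k\le2e^{-q\sigma t}\rho_0^q+C\delta^q. \tag{3.15}$$

On $\{t_k\le t\}$, Markov's inequality gives $\mathbb P(t_{k+1}>t\mid\mathcal G_k)\le\Gamma^Ne^{-\nu_0(t-t_k)}$. Notice also that $qb-\nu_0\le-q\sigma$ and $qa-\nu_0\le-\beta$. Applying (3.14) on each event $\{t_k\le t<t_{k+1}\}$, we conclude that

$$\mathbb E|\hat x(t)-x(t)|^q\le C\sum_k(W_k+\delta^qH_k)\le C\big(e^{-q\sigma t}\rho_0^q+\delta^q\big).$$

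This proves (2.6).

Finally, let $\delta=0$. By (3.12) and (3.13), $\mathbb E(e^{\sigma t_k}\rho_k)^q\le2^{-k}\rho_0^q$. By (3.14), the supremum of $e^{\sigma t}|\hat x(t)-x(t)|$ over $[t_k,t_{k+1})$ is at most $Me^{aT_k}e^{\sigma t_k}\rho_k$. Take $q$-th powers and expectations, use (3.5), and sum over $k$ to obtain (3.2). ◁

**Proof of Theorem 3.2:** Let $0<\sigma<\min\{\mu^*,\nu/q-\chi\}$.

If $\nu>0$, choose $\nu_0\in(0,\nu)$ satisfying (3.1). The schedule belongs to $S(\nu_0,\Gamma,\psi)$ with

$$\Gamma=\mathbb E\,e^{\nu_0s_1},\qquad \psi(s)=\sup\{\mathbb P(s_1\in B):\operatorname{meas}B\le s\}.$$

Absolute continuity gives $\psi(0^+)=0$, so Theorem 3.1 provides an observer of rate $\sigma$.

If $\nu=0$, then $\chi<-\sigma$ and $G(t)\le Me^{-\sigma t}$ for some $M$. The first inequality in (3.4), with $b=-\sigma$, shows that $\hat x(t)=\phi(t;0,\hat x_0)$ satisfies (2.6).

Conversely, suppose that some estimator satisfies (2.6). Take a pair $x,\tilde x$ with a deterministic input, fix $t$, and set $\hat x_0=\tilde x(0)$. If the plant follows $\tilde x$ without perturbations, (2.6) forces $\hat x(t)=\tilde x(t)$ almost surely.

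Let the plant follow $x$ instead, with $w=0$, with $v_i=-e(\tau_i)$ for $\tau_i\le t$, and with $v_i=0$ afterwards. The data up to time $t$ are unchanged, so again $\hat x(t)=\tilde x(t)$. Estimate (2.6) becomes (2.2) with $\mu=\sigma$. Hence $\sigma\le\mu^*$.

Next let the plant follow $x$ without perturbations. On $\{s_1>t\}$ no sample has arrived, so $\hat x(t)=\tilde x(t)$ on this event. Therefore

$$\mathbb P(s_1>t)^{1/q}|d(t)|\le Ce^{-\sigma t}|d(0)|.$$

Take the supremum over pairs and use $G(t)\ge e^{\chi t}$, which follows from (2.1). We obtain $\mathbb P(s_1>t)\le C^qe^{-q(\chi+\sigma)t}$ for all $t$. Thus $\nu\ge q(\chi+\sigma)$, which completes the proof of both assertions. ◁

**Remark 3.4:** Hypothesis (H2) cannot be omitted. Consider, on $X=\Re^2$ and with $\alpha>0$,

$$\dot x_1=\alpha x_1-x_2,\qquad \dot x_2=x_1+\alpha x_2,\qquad h(x)=\max\{x_1,0\}.$$

Take a pair with $|x(0)|\ge|\tilde x(0)|$ and $x(0)\neq0$. The set where $x_1>0$ has measure $\pi$ in $[0,2\pi]$. On at least half of it, either $e=d_1$ throughout or $e=x_1$ throughout. Both functions are sinusoids multiplied by $e^{\alpha t}$, and $|x(0)|\ge|d(0)|/2$. It follows that $|d(0)|\le C\max_{[0,2\pi]}|e|$. Hence $\mu^*=+\infty$.

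Let the intervals be independent and uniform on $[2\pi-1,2\pi+1]$, so that $\nu=+\infty$. With probability at least $2^{-k}$ we have $|\tau_i-2\pi i|\le1$ for all $i\le k$. On this event, the solution starting at $(-1,0)$ produces only zero samples up to time $2\pi k$. An observer started at $0$ then returns $0$, so the $q$-th moment of its error is at least $2^{-k}e^{2\pi q\alpha k}$. No observer of order $q$ exists when $2\pi q\alpha\ge\ln2$.

## 4. Applications

We verify (H2) for three classes of systems by means of one lemma. Let $\mathcal A_k$, $k=1,\ldots,m-1$, be non-empty compact convex sets of injective $n_k\times n_{k+1}$ matrices, and let $L_0\ge0$. Consider absolutely continuous functions $z=(z^1,\ldots,z^m)$, $z^k\in\Re^{n_k}$, which satisfy almost everywhere

$$\operatorname{dist}(\dot z^k,\mathcal A_kz^{k+1})\le L_0|(z^1,\ldots,z^k)|\quad(k<m),\qquad |\dot z^m|\le L_0|z|. \tag{4.1}$$

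**Lemma 4.1:** *There exist $c,\kappa>0$ and a non-decreasing function $\omega$ with $\omega(0^+)=0$ such that every solution of (4.1) satisfies*

$$e^{-ct}|z(0)|\le|z(t)|\le e^{ct}|z(0)|,\qquad \max_{[0,1]}|z^1|\ge\kappa|z(0)|, \tag{4.2}$$

*and, if $z(0)\neq0$,*

$$\operatorname{meas}\{t\in[0,1]:|z^1(t)|\le\varepsilon|z(0)|\}\le\omega(\varepsilon),\quad\forall\varepsilon>0. \tag{4.3}$$

**Proof:** Inequalities (4.1) give $|\dot z|\le c|z|$ for some $c$, which proves the first part of (4.2).

They also define a differential inclusion whose right-hand side is continuous, has compact convex values, and grows linearly. The solutions of such an inclusion on $[0,1]$, with initial values in a compact set, form a compact set in the uniform norm [17, Chapter 2]. We apply this to the solutions with $|z(0)|=1$.

None of them has $z^1\equiv0$. Indeed, if $z^1,\ldots,z^k$ vanish identically, then $0\in\mathcal A_kz^{k+1}$ almost everywhere, and injectivity gives $z^{k+1}\equiv0$. By compactness, $\max|z^1|\ge2\kappa_0$ for some $\kappa_0>0$. These solutions have a common Lipschitz constant. Hence there is an integer $P\ge2$ such that each of them satisfies $|z^1|\ge\kappa_0$ throughout one of the $P$ equal subintervals of $[0,1]$.

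Now take any solution with $z(0)\ne0$ and any interval $I=[t',t'+\Delta]\subseteq[0,1]$. Because $\Delta\le1$, the functions

$$\bar z^k(s)=\Delta^{k-1}z^k(t'+\Delta s)$$

again satisfy (4.1). Moreover, $|\bar z(0)|\ge\Delta^{m-1}e^{-c}|z(0)|$. Put $\kappa=\kappa_0e^{-c}$. By homogeneity,

$$|z^1|\ge\kappa\Delta^{m-1}|z(0)|$$

throughout one of the $P$ equal subintervals of $I$. The choice $I=[0,1]$ proves the second part of (4.2).

If $\varepsilon<\kappa P^{-j(m-1)}$, the set in (4.3) misses one subinterval of every $P$-adic interval of generation $0,\ldots,j-1$. Its measure is then at most $(1-1/P)^j$. Taking for $\omega(\varepsilon)$ the supremum of these measures over all solutions proves (4.3). ◁

a) <u>Triangular Globally Lipschitz Systems</u>:

Let $X=\Re^n$, $x=(x^1,\ldots,x^m)$, and

$$\dot x^k=f^k(x^1,\ldots,x^{k+1},u)\quad(k<m),\qquad \dot x^m=f^m(x,u),\qquad h(x)=x^1. \tag{4.4}$$

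Assume that $f$ is continuous and globally Lipschitz in $x$, uniformly in $u$. Assume also that, for $k<m$ and all arguments,

$$f^k(x^1,\ldots,x^k,\xi,u)-f^k(x^1,\ldots,x^k,\xi',u)\in\mathcal A_k(\xi-\xi'). \tag{4.5}$$

The choice $\mathcal A_k=\{1\}$ gives the class studied in [1,18]. Compact intervals of positive numbers give the triangular form of Gauthier and Kupka [19]. Vector blocks allow several outputs.

The difference $z=d$ of any pair satisfies (4.1). Thus (H2) holds with $V(\xi,\xi')=|\xi-\xi'|$. By (4.2),

$$|d(t)|\le e^c\kappa^{-1}\max_{[t-1,t]}|e|,\qquad t\ge1,$$

so $\mu^*=+\infty$. Theorems 3.1 and 3.2 yield the following result.

**Corollary 4.2:** *For system (4.4), (4.5) and the jittered schedules of Remark 3.3(a), a global robust sampled-data observer of any prescribed order and rate exists, for all $r,j>0$. For the schedules of Theorem 3.2, an observer of order $q$ exists if and only if $\nu>q\chi$, and the optimal rate is then $\nu/q-\chi$.*

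As an example, take the pendulum

$$\dot x_1=x_2,\qquad \dot x_2=-\sin x_1+u,\qquad h(x)=x_1,\qquad U=\Re.$$

Every pair satisfies $\frac{d}{dt}|d|^2\le4|d_1d_2|\le2|d|^2$, so $\chi\le1$. Linearization at $(\pi,0)$ with $u=0$ gives $\chi\ge1$. Under Poisson sampling, a robust mean-square observer therefore exists exactly when $\lambda>2$, and the optimal rate is $\lambda/2-1$. With bounded jittered intervals, every rate is achievable.

b) <u>Real Analytic Systems</u>:

Let $f(x)$ and $h(x)$ be real analytic on $\Re^n$, and let $X$ be a compact, forward invariant set with at least two points. Then (H1) holds. Define

$$H^k(\xi,\xi')=L_f^{k-1}h(\xi)-L_f^{k-1}h(\xi'),\qquad k\ge1,$$

where $L_f$ denotes the Lie derivative along $f$.

We use Frisch's theorem [20]: the ring of germs of real analytic functions along a closed ball is Noetherian. Take a ball containing $X\times X$. The ideals generated by the components of $H^1,\ldots,H^k$ form an increasing chain, which must stabilize. Hence, for some $m$,

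$$H^{m+1}=\sum_{k=1}^mC_kH^k,$$

where the matrices $C_k$ are analytic near the ball and therefore bounded on it.

Along any pair, the functions $z^k(t)=H^k(x(t),\tilde x(t))$ satisfy (4.1) with $\mathcal A_k=\{I\}$, and $z^1=e$. By Lemma 4.1, hypothesis (H2) holds with $V=|(H^1,\ldots,H^m)|$.

**Corollary 4.3:** *Theorems 3.1 and 3.2 apply to every autonomous real analytic system on such a set $X$. In particular, suppose that the system has a continuous-time observer of rate $\mu$ as in Remark 2.2. Then, under the jittered schedules of Remark 3.3(a), it has robust sampled-data observers of every order and every rate below $\mu$, for all $r,j>0$.*

No observability or rank condition is required. Consider the Lorenz system with positive parameters,

$$\dot x_1=a_1(x_2-x_1),\qquad \dot x_2=a_2x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-a_3x_3,\qquad h(x)=x_1.$$

A sufficiently large closed ball $X$ centered at $(0,0,a_1+a_2)$ is forward invariant. The system is not observable, since all solutions on the $x_3$-axis have zero output. Every pair satisfies $d_1=e$ and

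$$\dot d_2=-d_2-x_1d_3+(a_2-\tilde x_3)e,\qquad \dot d_3=x_1d_2-a_3d_3+\tilde x_2e.$$

The terms containing $x_1$ cancel in the derivative of $d_2^2+d_3^2$; this is the synchronization mechanism of [21]. Thus $\mu^*\ge\min\{1,a_3\}$. Every smaller rate is achievable from arbitrarily sparse jittered samples of $x_1$, whereas the discrete assimilation theorem in [22] requires a small sampling period.

c) <u>Linear Detectable Systems</u>:

Let $\dot x=Ax+Bu$, $h(x)=Cx$ and $X=\Re^n$. By the Cayley–Hamilton theorem, the functions $z^k=CA^{k-1}d$, $k=1,\ldots,n$, satisfy (4.1). Hence (H2) holds. The exponent $\chi$ is the largest real part of an eigenvalue of $A$, and detectability of $(A,C)$ gives $\mu^*>0$.

For $q=2$, $\chi>0$ and transmission intervals concentrating at $T$, the critical loss probability in Remark 3.3(c) tends to $e^{-2\chi T}$. This agrees with the value obtained in [9].

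For the oscillator $\dot x_1=x_2$, $\dot x_2=-4x_1$, $h(x)=x_1$, the design in [1] is certified for intervals below $0.089$. No design can handle all schedules with intervals up to $\pi/2$, because that period hides the solution starting at $(0,1)$. Since $\chi=0$, Theorem 3.2 gives observers of every order for bounded random intervals of any length that have a density, and for every Poisson intensity.

## 5. Concluding Remarks

For the systems considered here, the need for fast sampling comes from requiring convergence for every individual schedule. Once the sampling instants are randomized:

1) bounded sampling intervals may be arbitrarily long, with no loss in the supremum of achievable rates;
2) the error has linear gain from measurement noise and plant disturbances, at and between the sampling instants;
3) the nominal schedule may be adversarial, and the input may be generated by feedback;
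4) for independent, identically distributed intervals with a density, formula (3.3) gives the optimal rate over all estimators.

The guarantees are probabilistic and require exact time stamps. The update (1.3) is a global minimization in $n$ variables, which is generally non-convex. The values of $N$, $K$ and the noise gain supplied by the proof can be very large. Efficient implementations, sharp noise gains, and the critical sampling rate of systems that violate (H2) are left open.

## References

[1] I. Karafyllis and C. Kravaris, "From continuous-time design to sampled-data design of nonlinear observers", arXiv:0801.4824, 2008.

[2] I. Karafyllis, T. Ahmed-Ali and F. Giri, "A note on sampled-data observers", arXiv:1911.07601, 2019.

[3] T. Ahmed-Ali, I. Karafyllis and F. Lamnabhi-Lagarrigue, "Global exponential sampled-data observers for nonlinear systems with delayed measurements", arXiv:1207.1061, 2012.

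[4] F. Ferrante, F. Gouaisbaut, R. G. Sanfelice and S. Tarbouriech, "$\mathcal L_2$ state estimation with guaranteed convergence speed in the presence of sporadic measurements", arXiv:1811.01465, 2018.

[5] M. Arcak and D. Nešić, "A framework for nonlinear sampled-data observer design via approximate discrete-time models and emulation", *Automatica*, 40, 2004.

[6] J. Baranowski, "Singular sampling in nonlinear observability: higher-order minimax laws and timing crossovers", arXiv:2610.15906, 2026.

[7] H. S. Shapiro and R. A. Silverman, "Alias-free sampling of random noise", *Journal of the Society for Industrial and Applied Mathematics*, 8, 1960.

[8] B. Sinopoli, L. Schenato, M. Franceschetti, K. Poolla, M. I. Jordan and S. S. Sastry, "Kalman filtering with intermittent observations", *IEEE Transactions on Automatic Control*, 49, 2004.

[9] S. Y. Park and A. Sahai, "Intermittent Kalman filtering: eigenvalue cycles and nonuniform sampling", *Proceedings of the American Control Conference*, 2011.

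[10] A. Diwadkar and U. Vaidya, "Limitations for nonlinear observation over erasure channel", *IEEE Transactions on Automatic Control*, 58, 2013.

[11] D. Aeyels, "Generic observability of differentiable systems", *SIAM Journal on Control and Optimization*, 19, 1981.

[12] E. D. Sontag, "For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification", *Journal of Nonlinear Science*, 12, 2002.

[13] S. Ammar and J.-C. Vivalda, "On the preservation of observability under sampling", *Systems & Control Letters*, 52, 2004.

[14] S. Knüfer and M. A. Müller, "Nonlinear full information and moving horizon estimation: robust global asymptotic stability", arXiv:2105.02764, 2021.

[15] T. Sauer, J. A. Yorke and M. Casdagli, "Embedology", *Journal of Statistical Physics*, 65, 1991.

[16] E. D. Sontag and Y. Wang, "Output-to-state stability and detectability of nonlinear systems", *Systems & Control Letters*, 29, 1997.

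[17] J.-P. Aubin and A. Cellina, *Differential Inclusions*, Springer, 1984.

[18] J.-P. Gauthier, H. Hammouri and S. Othman, "A simple observer for nonlinear systems: applications to bioreactors", *IEEE Transactions on Automatic Control*, 37, 1992.

[19] J.-P. Gauthier and I. Kupka, "Observability and observers for nonlinear systems", *SIAM Journal on Control and Optimization*, 32, 1994.

[20] J. Frisch, "Points de platitude d'un morphisme d'espaces analytiques complexes", *Inventiones Mathematicae*, 4, 1967.

[21] L. M. Pecora and T. L. Carroll, "Synchronization in chaotic systems", *Physical Review Letters*, 64, 1990.

[22] K. Hayden, E. Olson and E. S. Titi, "Discrete data assimilation in the Lorenz and 2D Navier–Stokes equations", *Physica D*, 240, 2011.
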